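\documentclass{article}

\usepackage{amsthm,amssymb,amsmath,microtype,indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}_q[t]}
\newcommand{\E}{\mathbb{E}^{*}}
\newcommand{\1}{\mathbf{1}}
\renewcommand\phi\varphi

\numberwithin{equation}{section}

\title{A short proof of S\'ark\"ozy's theorem for shifted irreducibles in $\mathbb{F}_q[t]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $q$ be a prime power, and let $A$ be a set of polynomials over $\mathbb{F}_q$ of degree at most $N$ such that $A-A+1$ contains no irreducible. We give a short proof that
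\[
|A|\ll q^{(N+1)(7/8+o(1))}.
\]
This contains the theorem of Fan and Lott, who obtained the exponent $11/12$ for odd $q$, and that of Kowalska for $q=2$. We weight the irreducibles by a single truncated Euler product whose local terms have mean zero on the reduced residue classes, so that no correlation of Ramanujan expansions has to be estimated. We also shorten the proof of the accompanying lower bound and improve its constant.
\end{abstract}

\tableofcontents

\section{Introduction}

Write $D(N)$ for the maximum size of a set $A\subseteq\{1,\dots,N\}$ such that $A-A+1$ contains no prime. S\'ark\"ozy \cite{Sarkozy} proved in 1978 that $D(N)=o(N)$. His estimate was sharpened by Lucier \cite{Lucier}, by Ruzsa and Sanders \cite{RuzsaSanders}, and by Wang \cite{Wang}, who reached $D(N)\ll Ne^{-c(\log N)^{1/3}}$. The first power saving is due to Green \cite{Green,GreenGRH}. He replaced the increment arguments of those papers by a quantitative form of the van der Corput property of Kamae and Mend\`es France \cite{KMF}.

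\begin{thmA}[Green]
For some $c>0$ one has $D(N)\ll N^{1-c}$. Under GRH, every $c<1/12$ is admissible.
\end{thmA}

In the other direction, Ruzsa \cite{Ruzsa} constructed sets showing that $\log D(N)\gg\log N/\log\log N$.

This paper concerns the same problem in $\F$. Write $D_q(N)$ for the maximum size of a set $A\subseteq\{f\in\F:\deg f\le N\}$ such that $A-A+1$ contains no irreducible polynomial, monic or otherwise. L\^e and Spencer \cite{LeSpencer} showed that $D_q(N)\ll q^{(1-c/\log N)(N+1)}$, and Fan and Lott \cite{FanLott} obtained a power saving by carrying Green's conditional argument over to $\F$.

\begin{thmB}[Fan--Lott, 2025]
If $q$ is odd, then $D_q(N)\ll_{q,\epsilon}q^{(N+1)(11/12+\epsilon)}$ for each $\epsilon>0$. For every $q$,
\[
D_q(N)\ge\exp\left((\gamma_q\log2+o_q(1))\frac{N\log q}{q\log N}\right),
\]
where $\gamma_q=1/2$ for odd $q$ and $\gamma_q=1$ for even $q$.
\end{thmB}

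Independently, Kowalska \cite{Kowalska} obtained the exponent $7/8$ for $q=2$, using a simplification of Green's weight that is special to characteristic $2$. We give a short proof of the following statement, which contains her result and both halves of Theorem B.

\begin{thm}\label{main}
For every prime power $q$ and every $\epsilon>0$,
\[
D_q(N)\ll_{q,\epsilon}q^{(N+1)(7/8+\epsilon)}.
\]
Moreover, as $N\to\infty$,
\[
D_q(N)\ge\exp\left((\log2+o_q(1))\frac{N\log q}{\log N}\right).
\]
\end{thm}

As in the earlier work, the task is to place a weight on the shifted irreducibles whose Fourier transform is almost nonnegative. In \cite{GreenGRH,FanLott} the weight is the von Mangoldt function times two truncated Ramanujan expansions. One replaces the von Mangoldt function by a third such expansion, bounds the Fourier coefficients of the product, separates major from minor arcs, and removes the truncations by a difficult triple correlation estimate. Kowalska takes the same steps with one factor fewer. A recent variant over $\mathbb{Z}$ by Gu and Nguy\^en \cite{GuNguyen}, which gives the exponent $89/90$ under GRH, also passes to a product of three approximants.

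Our change is to expand the desired local densities around the uniform measure on the \emph{reduced} residue classes, which is how the irreducibles are already distributed, and to truncate only once. The weight is then the von Mangoldt function times a sum $\sum_d w_d$, and at a frequency near $a/r$ only the divisors $d$ of $r$ contribute to the main term. The sum over all these divisors is nonnegative, and the ones lost to the truncation are handled by the triangle inequality. All four steps listed above disappear, and neither Gauss sums nor Ramanujan sums are needed. The one deep input, as in \cite{FanLott,Kowalska}, is Weil's Riemann hypothesis.

\begin{rem}
Several ingredients are borrowed. The reduction to Proposition \ref{vdc} is the standard one, as in \cite[Section 2]{Green}. The local density $u_P$ in Section \ref{sec:vdc} is Green's, with its value at $0$ lowered so that its mean is $1$. Truncating an Euler product with mean-zero local terms is familiar from Selberg's sieve and from Heath-Brown's approximant to the primes \cite{HeathBrown}, where the mean is taken over all residue classes. Proposition \ref{equi} follows the method of Hayes \cite{Hayes66}. The lower bound combines Ruzsa's use of the Chinese remainder theorem with the middle-layer antichain from Sperner's theorem.
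\end{rem}

\section{Notation}

Fix a power $q$ of a prime $p$. Implied constants may depend on $q$ and $\epsilon$, and on nothing else unless indicated. Let $G_N$ be the additive group of the $q^{N+1}$ polynomials of degree at most $N$, and let $\mathcal{M}_n$ be the set of monic polynomials of degree $n$. The letters $d,r,M$ stand for monic polynomials, and $P$ for a monic irreducible. For real $X$ we put $\widehat{X}=q^X$.

Let $K_\infty=\mathbb{F}_q((1/t))$. If $x=\sum_{j\le n}x_jt^j\in K_\infty$ with $x_n\ne0$, we set $\langle x\rangle=q^n$, and we set $\langle0\rangle=0$. The additive character
\[
e(x)=\exp\big(2\pi i\operatorname{tr}_{\mathbb{F}_q/\mathbb{F}_p}(x_{-1})/p\big)
\]
equals $1$ whenever $x\in\F$ or $\langle x\rangle<q^{-1}$.

We let $\Lambda'(g)$ be $\deg g$ if $g$ is irreducible (not necessarily monic), and $0$ otherwise. The number $\pi(n)$ of monic irreducibles of degree $n$ satisfies \cite[Theorem 2.2]{Rosen}
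\begin{equation}\label{PNT}
n\pi(n)=q^n+O(q^{n/2}).
\end{equation}
As usual, $\phi(M)=\langle M\rangle\prod_{P\mid M}(1-1/\langle P\rangle)$ is the order of $(\F/(M))^\times$, and $\omega(M)$ is the number of $P$ dividing $M$. A fixed $B\ge1$ is at most $\langle P\rangle^\epsilon$ for all but finitely many $P$, so
\begin{equation}\label{divisor}
B^{\omega(M)}\ll_B\langle M\rangle^\epsilon.
\end{equation}

We say that $F:\F\to\C$ has \emph{period} $M$ if $F(g)$ depends only on $g\bmod M$. In that case we define
\[
\E F=\frac1{\phi(M)}\sum_{g\in(\F/(M))^\times}F(g),\qquad
\|F\|_M=\Big(\sum_{g\bmod M}|F(g)|^2\Big)^{1/2}.
\]
By the Chinese remainder theorem, $\E F$ does not depend on the choice of period, and $\E(FF')=(\E F)(\E F')$ if $F$ and $F'$ have coprime periods.

\section{Characters in function fields}

We use three classical facts. The first is the orthogonality relation
\begin{equation}\label{orth}
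\sum_{f\bmod M}e(af/M)=\langle M\rangle\1_{M\mid a}\qquad(a\in\F).
\end{equation}
The second is Dirichlet's approximation theorem.

\begin{lem}[Dirichlet]\label{dirichlet}
Let $H\ge1$ be an integer. Every $x\in K_\infty$ can be written as $x=a/r+\eta$ with $a\in\F$, $\deg r\le H$ and $\langle\eta\rangle<q^{-H-\deg r}$.
\end{lem}

\begin{proof}
The vanishing of the coefficients of $t^{-1},\dots,t^{-H}$ in $rx$ imposes $H$ homogeneous linear conditions on the $H+1$ coefficients of $r$. Take a nonzero solution, scale it to be monic, and let $a$ be the polynomial part of $rx$.
\end{proof}

The third concerns the characters introduced by Hayes \cite{Hayes65}. Fix $M$ and an integer $\ell\ge0$. To a monic $g=t^n+b_1t^{n-1}+\dots+b_n$ coprime to $M$, attach the class
\[
[g]=(g\bmod M;\,b_1,\dots,b_\ell)\in\Gamma_{\ell,M}:=(\F/(M))^\times\times\mathbb{F}_q^{\ell},
\]
with $b_j=0$ for $j>n$. The rule $[g][h]=[gh]$ makes the set $\Gamma_{\ell,M}$ an abelian group. For a character $\chi$ of this group and monic $g$, put $\chi(g)=\chi([g])$ if $g$ is coprime to $M$, and $\chi(g)=0$ otherwise. Weil's Riemann hypothesis applies to these characters \cite[Chapitre 2]{Rhin}; the form we quote is in \cite[Section 3]{Gorodetsky}.

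\begin{thmC}[Weil, Rhin]
If $\chi$ is a nontrivial character of $\Gamma_{\ell,M}$ and $n\ge1$, then
\[
\Big|\sum_{g\in\mathcal{M}_n}\Lambda'(g)\chi(g)\Big|\le(\ell+\deg M+1)q^{n/2}.
\]
\end{thmC}

For the trivial character $\chi_0$ we use \eqref{PNT} and $\sum_{P\mid M}\deg P\le\deg M$. Thus every $\chi$ satisfies
\begin{equation}\label{weil}
\sum_{g\in\mathcal{M}_n}\Lambda'(g)\chi(g)=\1_{\chi=\chi_0}\,q^n+O\big((\ell+\deg M+1)q^{n/2}\big).
\end{equation}

\section{The van der Corput property for shifted irreducibles}\label{sec:vdc}

The upper bound comes from the following proposition.

\begin{prop}[The van der Corput property]\label{vdc}
Let $N\ge2$ and $\epsilon>0$. There are a constant $C=C(q,\epsilon)>0$ and a function $\Psi:G_N\to\R$ such that, with $S(x)=\sum_{f\in G_N}\Psi(f)e(fx)$,
\begin{center}
\begin{tabular}{rl}
(1) & $\Psi(f)=0$ unless $f+1$ is irreducible,\\[2pt]
(2) & $\Re S(x)\ge-C\widehat{N}^{7/8+\epsilon}$ for all $x\in K_\infty$,\\[2pt]
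(3) & $|S(0)-q^{N+1}|\le C\widehat{N}^{7/8+\epsilon}$.
\end{tabular}
\end{center}
\end{prop}

\begin{proof}[Proof of the upper bound in Theorem \ref{main} from Proposition \ref{vdc}]
We may suppose that $\epsilon<1/8$ and that $N$ is large, so that $S(0)\ge q^{N+1}/2$ by (3). Let $A\subseteq G_N$ be such that $A-A+1$ contains no irreducible, and put $V(x)=\sum_{f\in A}e(fx)$. Let $x$ run over the points $g/t^{N+1}$ with $g\in G_N$. By \eqref{orth} and (1),
\begin{align*}
\sum_x|V(x)|^2&=q^{N+1}|A|,\\
\sum_x|V(x)|^2S(x)&=q^{N+1}\sum_{f,f'\in A}\Psi(f-f')=0.
\end{align*}
Isolating the term $x=0$ in the second identity and applying (2), we get
\[
|A|^2S(0)=-\sum_{x\ne0}|V(x)|^2\,\Re S(x)\le C\widehat{N}^{7/8+\epsilon}q^{N+1}|A|.
\]
Hence $|A|\le2C\widehat{N}^{7/8+\epsilon}$.
\end{proof}

We now construct $\Psi$. Modulo $P$, we want it to follow a density that vanishes at $-1$ and has nonnegative Fourier coefficients. Take
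\[
u_P(f)=1+\sum_{s\in\{1,-1\}}\big(\1_{P\mid f}-\1_{P\mid f-s}\big),
\]
where the set $\{1,-1\}\subseteq\mathbb{F}_q$ has just one element if $q$ is even. The shifted irreducibles themselves have density $(1-1/\langle P\rangle)^{-1}$ on each class other than $-1$. The factor needed to correct this to $u_P(f)$ is $1+w_P(f+1)$, where
\[
w_P(g)=\Big(1-\frac1{\langle P\rangle}\Big)u_P(g-1)-1.
\]
Put $w_d=\prod_{P\mid d}w_P$ for square-free $d$, so that $w_1=1$, and put $w_d=0$ for all other $d$. Note that $w_d$ has period $d$. We expand $\prod_P(1+w_P)$, truncate at degree $Q=N/8$, and define
\begin{equation}\label{Psi}
\Psi(f)=\Lambda'(f+1)\sum_{\deg d\le Q}w_d(f+1).
\end{equation}
The next lemma lists what we need to know about the local factors.

\begin{lem}\label{local}
For all $P$ and $d$ the following hold.
\begin{enumerate}
\item[(a)] We have $u_P(-1)=0$, and $u_P$ is a linear combination of the characters $f\mapsto e(bf/P)$, $b\in\F$, with nonnegative real coefficients.
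\item[(b)] We have $\E w_P=0$.
\item[(c)] We have $\sum_{g\bmod d}|w_d(g)|\le5^{\omega(d)}$.
\end{enumerate}
\end{lem}

\begin{proof}
The definition gives $u_P(-1)=0$, and \eqref{orth} gives
\[
u_P(f)=1+\frac1{\langle P\rangle}\sum_{b\bmod P}e(bf/P)\sum_{s\in\{1,-1\}}\big(1-e(-bs/P)\big).
\]
The inner sum is real, by the symmetry $s\mapsto-s$, and each of its terms has nonnegative real part. This proves (a).

Since $\sum_{f\bmod P}u_P(f)=\langle P\rangle$ and $u_P(-1)=0$, the mean of $u_P(g-1)$ over the reduced classes $g$ is $\langle P\rangle/(\langle P\rangle-1)$. This is (b).

Finally, $|w_P(g)|\le|u_P(g-1)-1|+1/\langle P\rangle$, and the right side sums to at most $4+1$ over $g\bmod P$. The Chinese remainder theorem now gives (c).
\end{proof}

\section{Reduction to two estimates}

We deduce Proposition \ref{vdc} from two estimates, proved in the next two sections. The first evaluates a sum over irreducibles against an arbitrary periodic function.

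\begin{prop}\label{equi}
Let $1\le m\le N$ be integers, let $\eta\in K_\infty$ satisfy $\langle\eta\rangle<q^{-m}$, and let $F$ have period $M$ with $\deg M\le N$. Then
\[
\sum_{g\in G_N}\Lambda'(g)F(g)e(g\eta)=(\E F)\sum_{g\in G_N}e(g\eta)+O\big(Nq^{N-m/2}\|F\|_M\big).
\]
\end{prop}

The second shows that the resulting main term is almost nonnegative.

\begin{prop}\label{positive}
Given $a\in\F$ and monic $r$, put
\[
F_d(g)=w_d(g)\,e\big(a(g-1)/r\big),\qquad\beta(a,r)=\sum_{\deg d\le Q}\E F_d.
\]
Then $\Re\beta(a,r)\ge-11^{\omega(r)}/\widehat{Q}$, and $\beta(0,1)=1$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{vdc} from Propositions \ref{equi} and \ref{positive}]
The function $\Psi$ in \eqref{Psi} is real and satisfies (1). Given $x\in K_\infty$, use Lemma \ref{dirichlet} to write
\[
x=\frac ar+\eta,\qquad\deg r\le\lfloor N/2\rfloor,\qquad\langle\eta\rangle<q^{-m},\qquad m=\lfloor N/2\rfloor+\deg r.
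\]
Here $1\le m\le N$, and in particular $e(\eta)=1$. Substituting $g=f+1$, we obtain
\[
S(x)=\sum_{\deg d\le Q}\ \sum_{g\in G_N}\Lambda'(g)F_d(g)e(g\eta).
\]
Each $F_d$ here has period $dr$, which has degree at most $N$, and Lemma \ref{local}(c) gives
\[
\|F_d\|_{dr}=\langle r\rangle^{1/2}\|w_d\|_d\le\langle r\rangle^{1/2}5^{\omega(d)}.
\]
Since $q^{N-m/2}\langle r\rangle^{1/2}\ll\widehat{N}^{3/4}$, Proposition \ref{equi} evaluates each inner sum with error $O(5^{\omega(d)}N\widehat{N}^{3/4})$, which is $O(\widehat{N}^{3/4+\epsilon})$ by \eqref{divisor}. There are $O(\widehat{Q})=O(\widehat{N}^{1/8})$ values of $d$, so
\[
S(x)=\beta(a,r)\sum_{g\in G_N}e(g\eta)+O\big(\widehat{N}^{7/8+\epsilon}\big).
\]
The sum on the right is the sum of a character of $G_N$, so it equals $0$ or $q^{N+1}$. By Proposition \ref{positive} and \eqref{divisor} we have $\Re\beta(a,r)\ge-O(\widehat{N}^{-1/8+\epsilon})$, and (2) follows. For $x=0$ we may take $a=\eta=0$ and $r=1$, which gives (3).
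\end{proof}

\section{Periodic functions along the irreducibles}

\begin{proof}[Proof of Proposition \ref{equi}]
We work with one degree $1\le n\le N$ and one leading coefficient $c\in\mathbb{F}_q^\times$ at a time. Let $\ell=\max(n-m,0)$, so that $\ell\le n$ and $\ell\le N-m$. Define a function on $\Gamma=\Gamma_{\ell,M}$ by
\[
\Phi(v;b_1,\dots,b_\ell)=F(cv)\,e\big(c(t^n+b_1t^{n-1}+\dots+b_\ell t^{n-\ell})\eta\big).
\]
We have $e(h\eta)=1$ for every polynomial $h$ of degree less than $m$. Therefore $\Phi([g])=F(cg)e(cg\eta)$ for all $g\in\mathcal{M}_n$ coprime to $M$.

Expand $\Phi=\sum_\chi\alpha_\chi\chi$ in the characters of $\Gamma$. The coefficient $\alpha_{\chi_0}$ is the mean of $\Phi$. Averaging over $v$ and over $(b_1,\dots,b_\ell)$ separately, we find
\[
\alpha_{\chi_0}=(\E F)\,q^{-n}\sum_{g\in\mathcal{M}_n}e(cg\eta).
\]
By the Cauchy--Schwarz inequality and Parseval's identity,
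\[
\sum_\chi|\alpha_\chi|\le\Big(|\Gamma|\sum_\chi|\alpha_\chi|^2\Big)^{1/2}=\Big(\sum_{\gamma\in\Gamma}|\Phi(\gamma)|^2\Big)^{1/2}\le q^{\ell/2}\|F\|_M.
\]
Now multiply \eqref{weil} by $\alpha_\chi$ and sum over $\chi$. This gives
\[
\sum_{g\in\mathcal{M}_n}\Lambda'(cg)F(cg)e(cg\eta)=(\E F)\sum_{g\in\mathcal{M}_n}e(cg\eta)+O\big(Nq^{(n+N-m)/2}\|F\|_M\big),
\]
where we have restored the irreducibles dividing $M$ at a cost of at most $(\deg M)\|F\|_M$. Summing over $c$ and $n$ proves the proposition, because the $q$ constant polynomials contribute $O(\|F\|_M)$ to either side.
\end{proof}

\section{Positivity of the main term}

\begin{proof}[Proof of Proposition \ref{positive}]
Suppose that $d$ is square-free and does not divide $r$, and choose $P\mid d$ with $P\nmid r$. Then $F_d=w_PF_{d/P}$, and the two factors have the coprime periods $P$ and $dr/P$. So $\E F_d=0$ by Lemma \ref{local}(b). It follows that
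\begin{equation}\label{split}
\beta(a,r)=\sum_{d\mid r}\E F_d-\sum_{\substack{d\mid r\\ \deg d>Q}}\E F_d.
\end{equation}
In particular, $\beta(0,1)=1$.

To treat the first sum in \eqref{split}, put $U=\prod_{P\mid r}u_P$. Then
\[
\sum_{d\mid r}w_d(g)=\prod_{P\mid r}\big(1+w_P(g)\big)=\frac{\phi(r)}{\langle r\rangle}U(g-1).
\]
Since $u_P(-1)=0$, this vanishes unless $g$ is coprime to $r$. Hence
\[
\sum_{d\mid r}\E F_d=\frac1{\langle r\rangle}\sum_{f\bmod r}U(f)e(af/r).
\]
By Lemma \ref{local}(a), $U$ is a nonnegative linear combination of characters $f\mapsto e(bf/r)$ with $b\in\F$. So the right side is real and nonnegative by \eqref{orth}.

In the second sum only square-free $d$ contribute. For these, Lemma \ref{local}(c) and the inequality $\phi(d)\ge2^{-\omega(d)}\langle d\rangle$ give
\[
|\E F_d|\le\E|w_d|\le\frac{5^{\omega(d)}}{\phi(d)}\le\frac{10^{\omega(d)}}{\widehat{Q}}.
\]
The sum of $10^{\omega(d)}$ over the square-free divisors of $r$ is $11^{\omega(r)}$, which finishes the proof.
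\end{proof}

The upper bound in Theorem \ref{main} is now proved.

\section{A variant of Ruzsa's construction}

It remains to prove the lower bound. Let $N$ be large, let $n$ be the least integer with $q^n\ge2N$, and put
\[
J=\lfloor N/n\rfloor-1=(1+o_q(1))\frac{N\log q}{\log N}.
\]
By \eqref{PNT} we have $n\pi(n)\ge N$, so there are distinct monic irreducibles $P_1,\dots,P_J$ of degree $n$. They are coprime to $t$, as $n\ge2$, and $t^{n+1}P_1\cdots P_J$ has degree at most $N+1$. For each $I\subseteq\{1,\dots,J\}$, the Chinese remainder theorem therefore provides $f_I\in G_N$ with
\[
f_I\equiv0\pmod{t^{n+1}},\qquad f_I\equiv\1_{j\in I}\pmod{P_j}\quad(1\le j\le J).
\]
These polynomials are distinct. Let $A=\{f_I:|I|=\lfloor J/2\rfloor\}$.

If $I\ne I'$ have the same size, there is some $j\in I'\setminus I$, and then $P_j$ divides $f_I-f_{I'}+1$. This polynomial has degree greater than $n=\deg P_j$, because $f_I-f_{I'}$ is a nonzero multiple of $t^{n+1}$. So it is reducible. If $I=I'$, it is the unit $1$. Thus $A-A+1$ contains no irreducible, and
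\[
D_q(N)\ge\binom{J}{\lfloor J/2\rfloor}\ge\frac{2^J}{J+1}=\exp\left((\log2+o_q(1))\frac{N\log q}{\log N}\right).
\]
This completes the proof of Theorem \ref{main}.

\end{document}
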